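# Reciprocal energy and a Schwarz–Pick lemma for polarized Kähler families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang proved that the energy $E$ of a smooth family of pluriharmonic maps from a polarized Kähler family is subharmonic when the target has nonpositive complexified sectional curvature. We prove the optimal conclusion, that $-1/E$ is plurisubharmonic. We also prove it for the infimal energy of an arbitrary isometric action on a Hadamard manifold with this curvature condition or on a locally finite Euclidean building. No fibrewise harmonic map is assumed to exist. For linear representations we further prove the sharp bound $|\partial_t\log E|\le(1-|t|^2)^{-1}$ on the disc, in every rank and fibre dimension.

## 1. Results

A *polarized family* is a proper holomorphic submersion $\pi:X\to S$ of connected complex manifolds, with connected fibres $M_s$ of dimension $n\ge1$, together with a flat section of $R^2\pi_*\mathbb R$ that is a Kähler class on each fibre. The energy $E(\phi)=\frac12\int|d\phi|^2$ is computed with a Kähler metric in that class. We write $\mathbb D$ for the unit disc. Nonpositive complexified sectional curvature means
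$$R(U,V,\bar U,\bar V)\le0\quad\text{for all complex tangent vectors }U,V.\tag{NC}$$

### Previous results

For $n=1$ and smoothly varying harmonic maps into a manifold satisfying (NC), Toledo [To] proved that $E$ is plurisubharmonic, extending work of Tromba. Kim–Wan–Zhang [KWZ] improved this to plurisubharmonicity of $-1/E$. Liu–Su [LS] and Miyachi [M] treated extremal length, which is an energy of maps from curves to $\mathbb R$-trees.

For $n>1$, Cao–Sun–Yau–Zhang [CSYZ] treated Kähler–Einstein families. The best general result I know is Huang's [H, Theorem 2]: $E$ is subharmonic for a smooth family of pluriharmonic maps from a polarized family into a manifold satisfying (NC).

Later work studies the Levi form for Higgs bundles on curves [Ts, CTW, Hi], and the locus where an isomonodromic family of Higgs bundles is holomorphic [HSYZ, HSZ].

### New results

If $S$ is simply connected, the groups $\pi_1(M_s)$ are identified with one group $\Gamma$, up to inner automorphisms. For an isometric action $\rho$ of $\Gamma$ on a complete CAT(0) space $Y$, put
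$$E_\rho(s)=\inf\{E(\phi):\ \phi:\widetilde M_s\to Y\text{ is Lipschitz and $\rho$-equivariant}\}.$$
The energy is taken over a fundamental domain, in the sense of [KS] if $Y$ is singular.

**Theorem 1.** *Let $X\to S$ be a polarized family, and let $E$ be one of the following functions.*

*(a) $E(s)=E(\phi_s)$, for a smooth family of pluriharmonic maps $\phi_s$ from $M_s$ into a Riemannian manifold satisfying (NC).*

*(b) $E=E_\rho$, where $S$ is simply connected and $\rho$ is any isometric action on a Hadamard manifold satisfying (NC) or on a locally finite Euclidean building.*

*Then either $E\equiv0$, or $E>0$ everywhere and $-1/E$ is continuous and plurisubharmonic. In case (b), $E_\rho$ depends only on the Kähler classes of the fibres.*

Since $\log E$ and $E$ are convex increasing functions of $-1/E$, part (a) contains Huang's theorem. Part (b) needs no existence, uniqueness or smooth dependence of harmonic maps on the fibres.

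**Theorem 2.** *Let $X\to\mathbb D$ be a polarized family. Let $\rho:\Gamma\to GL_r(\mathbb C)$ be any representation, acting on $Y_r=GL_r(\mathbb C)/U(r)$. Then $E_\rho$ is smooth and*
$$\left|\frac{\partial E_\rho}{\partial t}\right|\le\frac{E_\rho}{1-|t|^2}.$$
*Consequently, over any simply connected base $S$,*
$$e^{-2d_S(s,s')}E_\rho(s)\le E_\rho(s')\le e^{2d_S(s,s')}E_\rho(s),$$
*where $d_S$ is the Kobayashi pseudodistance, normalized by $|dt|/(1-|t|^2)$ on $\mathbb D$.*

Thus $1/E_\rho$ obeys the exact Harnack inequality for positive *harmonic* functions. Superharmonicity alone does not imply this.

Two cases of Theorem 2 are classical. For $n=1$ it follows from Royden's theorem that the Teichmüller and Kobayashi metrics agree [R]. For $r=1$ it follows from the Schwarz lemma for Siegel space. To my knowledge the general case is new.

For projective polarizations, Theorem 1(a) can also be obtained from [KWZ] by slicing locally with curves. Slicing does not give Theorem 2, because the slices may degenerate inside the disc.

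**Corollary 3.** *(i) In Theorem 1(b) with $S=\mathbb D$, we have $E_\rho(t)\le C E_\rho(0)/(1-|t|)$, where $C$ depends only on the family.*

*(ii) Consider a polarized family over the punctured disc, with monodromy $T\in\operatorname{Out}(\Gamma)$. Pull it back to the upper half-plane by $t=e^{2\pi iz}$. For every linear representation $\rho$ and every $k\in\mathbb Z$,*
$$E_{\rho\circ T^k}(z)\le\bigl(2+k^2/(\operatorname{Im}z)^2\bigr)E_\rho(z).$$

**Sharpness.** Take $M_z=\mathbb C/(\mathbb Z+z\mathbb Z)$ and the linear map with periods $(0,1)$. View it as a map to $\mathbb R/\mathbb Z$, or as an equivariant map to $Y_1=\mathbb R$. Then $E=1/(2\operatorname{Im}z)$. So $1/E$ is harmonic, and the differential inequality of Theorem 2 is an equality everywhere.

If $F$ is increasing and $F(E)$ is subharmonic in this example, then $F(E)$ is a convex increasing function of $-1/E$. Hence Theorem 1 implies every general statement of that form. Products with a fixed Kähler manifold give such examples for all $n$.

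## 2. A pointwise inequality

By pulling back along holomorphic discs, it suffices to work over $\mathbb D$.

Over any smaller disc the polarization is represented by a Kähler form on the total space. Indeed, its image in $H^2(X,\mathcal O)=H^0(\mathbb D,R^2\pi_*\mathcal O)$ vanishes on every fibre, hence vanishes by Grauert's theorem. So it has a closed real $(1,1)$ representative. The $\partial\bar\partial$-lemma and a partition of unity on the base make this form positive on the fibres. Then add a large multiple of
$$dm=i\,dt\wedge d\bar t.$$

We may replace $t$ by $Rt$ and let $R\uparrow1$ at the end. So **we assume from now on that the family and a Kähler form $\omega$ extend over a neighbourhood of $\overline{\mathbb D}$.**

Let $\Omega$ be any Kähler form on $X$, and write $\Omega_k=\Omega^k/k!$. Let $H$ be the $(1,0)$ lift of $\partial_t$ orthogonal to the fibres. Put
$$\psi=|H|^2,\qquad d\nu=dm\wedge\Omega_n=\psi^{-1}\Omega_{n+1}.$$
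Choose a unitary frame $e_0=H/\sqrt\psi,e_1,\dots,e_n$, with dual frame $e^a$. Greek indices run from $1$ to $n$, and $a,b,c$ from $0$ to $n$.

For a smooth map $f$ into a Riemannian manifold, set
$$f_a=df(e_a),\qquad B_{a\bar b}=\nabla df(e_a,\bar e_b),\qquad \tau=\sum B_{\alpha\bar\alpha},\qquad \varepsilon=i\sum\langle f_a,\bar f_b\rangle\, e^a\wedge\bar e^b.$$
Here $\langle\,,\rangle$ is complex bilinear. With $\mathcal R=-\sum R(f_a,f_b,\bar f_a,\bar f_b)$, we have
$$\varepsilon\wedge dm\wedge\Omega_{n-1}=\sum|f_\alpha|^2\,d\nu,\tag{1}$$
$$i\partial\varepsilon\wedge d\bar t\wedge\Omega_{n-1}=\sqrt\psi\Bigl(\sum\langle f_\alpha,B_{0\bar\alpha}\rangle-\langle f_0,\tau\rangle\Bigr)d\nu,\tag{2}$$
$$i\partial\bar\partial\varepsilon\wedge\Omega_{n-1}=\psi\bigl(|B|^2-|B_{0\bar0}+\tau|^2+\mathcal R\bigr)d\nu.\tag{3}$$
Equation (1) is immediate. Equation (2) follows from $\partial\varepsilon=i\sum\langle f_a,B_{c\bar b}\rangle e^c\wedge e^a\wedge\bar e^b$. Equation (3) is the Siu–Sampson identity, in the form [H, (2.3)].

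Let $F_f(t)=E(f|_{M_t})$. Since $\Omega$ is closed, the fibre integrals of (1), (2), (3) are $F_f\,dm$, $\partial_tF_f\,dm$ and $\partial_t\partial_{\bar t}F_f\,dm$.

For a constant $\zeta\in\mathbb C$, define the linear operator
$$\mathcal L_\zeta F=F_{t\bar t}-4\operatorname{Re}(\bar\zeta F_t)+2|\zeta|^2F.$$
Assume (NC), so that $\mathcal R\ge0$. Use $B_{\alpha\bar0}=\overline{B_{0\bar\alpha}}$ and complete the square. This shows that $\mathcal L_\zeta F_f$ is at least the integral over $M_t$ of
$$2\sum\bigl|\sqrt\psi B_{0\bar\alpha}-\zeta\bar f_\alpha\bigr|^2+\psi\bigl(|B_{0\bar0}|^2-|B_{0\bar0}+\tau|^2\bigr)+4\sqrt\psi\operatorname{Re}\bigl(\bar\zeta\langle f_0,\tau\rangle\bigr).\tag{4}$$

**Lemma 4.** *Let $F\ge0$ be continuous on $\mathbb D$, with $\mathcal L_\zeta F\ge0$ as a distribution for every $\zeta$. Then $-1/F$ is subharmonic or identically $-\infty$.*

*Proof.* The hypothesis is preserved by adding a constant $c>0$ and by mollifying. For smooth positive $F$, take $\zeta=F_t/F$ at a given point. This gives $FF_{t\bar t}\ge2|F_t|^2$, that is, $(-1/F)_{t\bar t}\ge0$. Remove the mollification by local uniform convergence, and then let $c\downarrow0$. ∎

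**Proof of Theorem 1(a).** Let $f$ restrict to $\phi_t$ on $M_t$. Then $\tau=0$, so (4) is nonnegative and Lemma 4 applies. If $E(t_0)=0$, smoothness gives $E\le C|t-t_0|^2$ near $t_0$. Then $1/E$ is not locally integrable, so $E\equiv0$. ∎

## 3. Proof of Theorem 1(b)

We approximate $E_\rho$ using harmonic maps on the *total space*, for a metric that is very large in the base direction. Until Step 4, the energy on $M_t$ is defined by $\omega|_{M_t}$.

Fix a smooth trivialization $\pi^{-1}(\overline{\mathbb D})\cong M\times\overline{\mathbb D}$. The fibre metrics at $t$ and $t'$ are $(1+C|t-t'|)$-bi-Lipschitz. Hence
$$E_\rho(t)\le(1+C|t-t'|)E_\rho(t'),\tag{5}$$
with $C$ independent of $Y$ and $\rho$. Thus $E_\rho$ is continuous, and it vanishes everywhere or nowhere.

**Step 1: harmonic maps on the total space.** Let $f$ be an equivariant, locally energy minimizing map from the universal cover of $(\pi^{-1}(\mathbb D),\Omega)$ to $Y$. We claim that, for $0\le\chi\in C_c^\infty(\mathbb D)$,
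$$(\mathcal L_\zeta F_f)(\chi)\ge-4|\zeta|^2\int\chi\,\psi^{-1}|df(H)|^2\,d\nu.\tag{6}$$

If $Y$ is a manifold, then $f$ is smooth and $B_{0\bar0}=-\tau$. So (4) is at least
$$\psi|\tau|^2-4|\zeta||f_0|\sqrt\psi|\tau|\ \ge\ -4|\zeta|^2|f_0|^2,$$
which proves (6).

If $Y$ is a building, we use the regularity theory of Gromov–Schoen [GS, Theorems 2.4 and 6.4]. The map $f$ is locally Lipschitz. Off a closed set $\Sigma$ of Hausdorff codimension at least two, it is locally a harmonic map into a Euclidean space. On each relatively compact coordinate ball there are Lipschitz functions $0\le\varphi_j\le1$ that vanish near $\Sigma$, tend to $1$ off $\Sigma$, and satisfy
$$\int|\nabla df|\,|\nabla\varphi_j|\to0.$$

The pointwise inequality holds off $\Sigma$. So it suffices to show that the distributions $d\varepsilon$ and $i\partial\bar\partial\varepsilon\wedge\Omega_{n-1}$ are given by their pointwise values.

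Off $\Sigma$ we have $i\partial\bar\partial\varepsilon\wedge\Omega_{n-1}=|B|^2\Omega_{n+1}$ and, locally, $|d\varepsilon|\le C|B|$. For a real test function $\eta$ on the ball, Stokes' theorem gives
$$\int\eta^2\varphi_j|B|^2\le C\int|\eta|\varphi_j|B|+o(1).$$
By Cauchy–Schwarz and Fatou's lemma, $B\in L^2_{\rm loc}$.

Because $\mathcal H^{2n+1}(\Sigma)=0$, there are also cutoffs of $\Sigma$ whose gradients tend to zero in $L^1$. As $\varepsilon$ is locally bounded, they show that the distribution $d\varepsilon$ is the pointwise one. Finally, let $j\to\infty$ in
$$\int\eta\varphi_j\,i\partial\bar\partial\varepsilon\wedge\Omega_{n-1}=-\int\varphi_j\,i\partial\eta\wedge\bar\partial\varepsilon\wedge\Omega_{n-1}+o(1).$$
This proves (6) for buildings.

**Step 2: a competitor.** For each $\delta>0$ there is a Lipschitz equivariant map $g:\widetilde M\times\overline{\mathbb D}\to Y$ with
$$\int_{\mathbb D}(F_g-E_\rho)\,dm\le\delta.\tag{7}$$

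To construct it, fix a Lipschitz equivariant map $g_*:\widetilde M\to Y$ (see [KS, §2.6]). Cover all but a set of small measure in $\mathbb D$ by finitely many disjoint small open squares $U_j$. By the bi-Lipschitz comparison, for each $j$ there is one map $g_j$ that is nearly minimizing for all $t\in U_j$. Choose $\chi_j\in C_c^\infty(U_j,[0,1])$ equal to $1$ on most of $U_j$.

For $t\in U_j$, let $g(x,t)$ be the point at fraction $\chi_j(t)$ along the geodesic from $g_*(x)$ to $g_j(x)$. Elsewhere put $g=g_*$. This map is Lipschitz and equivariant. Convexity of energy gives
$$F_g\le(1-\chi_j)F_{g_*}+\chi_jF_{g_j}\quad\text{on }U_j.$$
The energies on the right are uniformly bounded, so (7) holds if the errors are chosen small enough.

**Step 3: passage to the limit.** Put $\Omega=\omega+K\,dm$ with $K>0$. The fibre metrics, $H$ and $d\nu$ do not depend on $K$, and $\psi\ge K$. The total energy $\mathcal E_\Omega(f)=\int\varepsilon\wedge\Omega_n$ over $\mathbb D$ satisfies
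$$\mathcal E_\Omega(f)=\mathcal E_\omega(f)+K\int F_f\,dm,\qquad \int|df(H)|^2d\nu\le\mathcal E_\omega(f).$$
For a building, $\varepsilon$ is defined almost everywhere by the pullback tensor of [KS]. By Fubini's theorem it restricts to the corresponding form on almost every fibre.

By Korevaar–Schoen [KS, §§2.2, 2.4, 2.7], the equivariant Dirichlet problem on a compact manifold with nonempty boundary has an energy minimizing solution, for any isometric action on a complete CAT(0) space. The solution is locally Lipschitz in the interior.

Take $K\ge\mathcal E_\omega(g)/\delta$, and let $f$ minimize $\mathcal E_\Omega$ with the boundary values of $g$. Comparison with $g$ gives
$$K^{-1}\mathcal E_\omega(f)+\int(F_f-E_\rho)\,dm\le2\delta.$$
Since $F_f\ge E_\rho$, we get $F_f\to E_\rho$ in $L^1$ as $\delta\to0$. Moreover, the right side of (6) is at least $-8|\zeta|^2\delta\sup\chi$. Therefore $\mathcal L_\zeta E_\rho\ge0$ for every $\zeta$, and Lemma 4 applies.

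**Step 4: independence of the metric.** Let $\omega'$ and $\omega''=\omega'+i\partial\bar\partial v$ be Kähler forms on $M$. Choose $\chi\in C_c^\infty(\mathbb D,[0,1])$ with $\chi(0)=1$. Give the trivial family the Kähler form $\omega'+i\partial\bar\partial(\chi v)+K\,dm$, with $K$ large.

By Step 3, its infimal energy is subharmonic. The maximum principle shows that the infimal energy for $\omega''$ is at most that for $\omega'$. By symmetry they are equal. ∎

## 4. Variation formulas for harmonic bundles

We turn to Theorem 2. From now on $C$ denotes constants depending only on $r$ and on $(X,\omega)$ over $\overline{\mathbb D}$, and never on $\rho$. We take $\Omega=\omega$.

An equivariant map to $Y_r$ is a Hermitian metric $h$ on the flat bundle $(V,\nabla)$ of $\rho$. Write $\nabla=d_A+\Psi$, with $d_A$ unitary and $\Psi$ Hermitian. Flatness says
$$d_A\Psi=0,\qquad F_A=-\Psi\wedge\Psi.$$
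Normalize the metric of $Y_r$ so that its pullback is $\operatorname{tr}(\Psi\otimes\Psi)$. In §2 we may then take $df=\Psi$, $\langle x,y\rangle=\operatorname{tr}(xy)$, and $\mathcal R=\sum|[\Psi(e_a),\Psi(e_b)]|^2$.

We may assume that $\rho$ is semisimple. Indeed, let $V'\subset V$ be a flat subbundle with second fundamental form $\beta$. The energy of $h$ is the sum of the energies of the induced metrics on $V'$ and $V/V'$, plus $\frac14\|\beta\|^2$. Rescaling $h$ on $V'$ makes the last term arbitrarily small. So $\rho$ and its semisimplification have the same infimal energy.

We use the following theorems of Corlette [C] and Simpson [S1, S2] on a compact Kähler manifold.

* A harmonic metric exists exactly when $\rho$ is semisimple, and it minimizes energy. It is an orthogonal sum of harmonic metrics on irreducible summands, each unique up to a scalar.
* For a harmonic metric write $\Psi=\theta+\theta^*$, with $\theta$ of type $(1,0)$. Then $\bar\partial_A^2=0$, $\bar\partial_A\theta=0$ and $\theta\wedge\theta=0$.
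* For $\lambda\in\mathbb C^*$, the Higgs bundle $(\bar\partial_A,\lambda\theta)$ comes from a semisimple representation $\lambda\cdot\rho$. If $|\lambda|=1$, the metric and $d_A$ are unchanged.
* On sections of $\operatorname{End}V$, put $D''v=\bar\partial_Av+[\theta,v]$ and $D'v=\partial_Av+[\theta^*,v]$. The Kähler identities give, for the Hermitian $L^2$ product,
$$(D''v,D'v')=0,\qquad \|D'v\|^2=\|D''v\|^2=\tfrac12\bigl(\|d_Av\|^2+\|[\Psi,v]\|^2\bigr).\tag{8}$$

For an irreducible summand, the quadratic form in (8) vanishes only on scalars. Up to a constant factor, it is the form of the linearized harmonic metric equation, both for a fixed flat bundle and for a fixed Higgs bundle. By the implicit function theorem, normalized harmonic metrics therefore depend smoothly on $t$ and on $\lambda$.

Summing over summands gives a smooth, fibrewise harmonic metric on $V\to X$. It can be chosen to extend any given harmonic metric on one fibre. In particular $E=E_\rho=\|\theta\|^2$ is smooth. Put
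$$Q=E_t,\qquad P=E_{tt},\qquad L=E_{t\bar t}.$$

On a fibre, let $\mu=\bar\partial H|_{M_t}$ be the Kodaira–Spencer form, and let $\mu\theta$ be the $(0,1)$-form $\theta\circ\mu$. Define
$$\theta_\alpha=\theta(e_\alpha),\qquad w=\Psi(H),\qquad b=\bar\partial_Aw-\mu\theta,\qquad \xi=b+[\theta,w]=D''w-\mu\theta.$$

**Lemma 5.**

*(a) $L=2\|\xi\|^2$ and $Q=(\xi,\theta^*)=-(\mu\theta,\theta^*)$. In particular $|Q|\le CE$.*

*(b) $\xi$ is orthogonal to $D'v$ and $D''v$ for every $v$.*

*(c) $\|d_Aw\|+\|[\Psi,w]\|\le C\sqrt E$, with norms taken along the fibre.*

*(d) Replace $\rho$ by $i\cdot\rho$, formed on $M_{t_0}$. At $t_0$, this preserves $E$ and $L$ and changes the signs of $Q$ and $P$.*

For curves, the circle symmetry behind (d) is studied by Hitchin [Hi].

*Proof.* (a) We have $b(\bar e_\alpha)=(\nabla_{\bar e_\alpha}\Psi)(H)=\sqrt\psi B_{0\bar\alpha}$. Also $B_{\alpha\bar\beta}=0$ and $[\theta_\alpha,\theta_\beta]=0$. Integrating (3) and (2) over the fibre gives
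$$L=2\|b\|^2+2\|[\theta,w]\|^2,\qquad Q=(b,\theta^*).$$
Finally $(\bar\partial_Aw,\theta^*)=0$, by Stokes' theorem and $\bar\partial_A\theta=0$.

(b) The $\theta_\alpha$ commute, so $\operatorname{tr}(\theta_\beta[v^*,\theta_\alpha])=0$. This gives $(\mu\theta,D'v)=0$. Together with (8), it gives $(\xi,D'v)=0$.

On $X$ we have $\partial_A\Psi^{0,1}\equiv dt\wedge b$ modulo $d\bar t$, and $F_A^{2,0}=dt\wedge[\theta,w]$. Insert these in $\partial_A^2\Psi^{0,1}=[F_A^{2,0},\Psi^{0,1}]$. On each fibre we obtain $\partial_Ab=-[[\theta,w],\theta^*]$, with graded brackets. Its contraction with the metric is
$$\sum\nabla_\alpha b_{\bar\alpha}=\sum[\theta_\alpha^*,[\theta_\alpha,w]],$$
which says $(D'')^*\xi=0$.

(c) By (b), $D''w$ is the orthogonal projection of $\mu\theta$ onto the image of $D''$. Hence $\|D''w\|\le C\sqrt E$. Now use (8).

(d) By (b), $w$ minimizes $\|\bar\partial_Aw-\mu\theta\|^2+\|[\theta,w]\|^2$, and the minimum is $L/2$. When $\theta$ becomes $i\theta$, the minimum is unchanged, and $w$ becomes $iw+k$ with $D''k=0$. By (8), $\partial_Ak=0$. So $\partial_Aw$ becomes $i\partial_Aw$.

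Let $T_v$ be the vertical $(1,0)$ tangent bundle. By (a),
$$Q=-\int_{M_t}c\bigl(\operatorname{tr}(\Psi\otimes\Psi)\bigr),\qquad c=\sum\mu(\bar e_\alpha)\otimes e_\alpha\otimes\omega_n|_{M_t}.$$
The tensor $c$ is a section of $T_v\otimes T_v$ with values in relative top-degree forms, and it does not depend on $\rho$. The same is true of its Lie derivative $c'$ along $H$, because $[H,T_v]\subset T_v$.

Since $d_A\Psi=0$, Cartan's formula shows that the covariant Lie derivative of $\Psi$ along $H$ is $d_Aw$. Hence
$$P=-\int_{M_t}c'\bigl(\operatorname{tr}(\theta\otimes\theta)\bigr)-\int_{M_t}c\bigl(\operatorname{tr}(\partial_Aw\otimes\theta+\theta\otimes\partial_Aw)\bigr).$$
Thus both $Q$ and $P$ change sign. ∎

## 5. Scaling the Higgs field

On each irreducible summand, minimize
$$\|\theta+[v,\theta]\|^2+\|\bar\partial_Av\|^2$$
over Hermitian endomorphisms $v$. The quadratic part is the form (8). So there is a unique trace-free minimizer, and it depends smoothly on $t$.

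Let $u$ be the direct sum of these minimizers, and let $G$ be the sum of the minima. With $\operatorname{Herm}x=(x+x^*)/2$, the Euler–Lagrange equation is
$$d_A^*d_Au+2\operatorname{Herm}\sum_\alpha\bigl[\theta_\alpha+[u,\theta_\alpha],\theta_\alpha^*\bigr]=0.\tag{9}$$
Pairing with $u$ gives $\operatorname{Re}(\theta,[u,\theta])=-\|D''u\|^2$. Therefore
$$W:=E-G=\|D''u\|^2\ge0.\tag{10}$$

**Lemma 6.**

*(a) $LG\ge2|Q|^2$.*

*(b) On a fixed fibre, $Q(e^s\cdot\rho)=e^{2s}Q(\rho)$ for real $s$, and $\frac{d}{ds}\big|_{s=0}E(e^s\cdot\rho)=2G$.*

*(c) The operator norm of $u$ is at most $(r-1)/2$ at every point.*

*(d) $|\partial_tW|\le C\sqrt{EW}$.*

For rank two on a curve, (c) is due to Hu [Hu, Proposition 1.2]. We extend his maximum principle to partial sums of eigenvalues.

*Proof.* (a) By Lemma 5(a),(b), $Q=(\xi,\theta^*+D'u)$. Taking adjoints shows that $\|\theta^*+D'u\|^2=G$. Apply Cauchy–Schwarz.

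(b) By Lemma 5(a), $Q$ is linear in $\operatorname{tr}(\theta\otimes\theta)$, which does not involve the metric. This proves the first claim.

For the second, work on one summand. Write the harmonic metric of $(\bar\partial_A,e^s\theta)$ as $h(g_s\cdot,g_s\cdot)$, with $g_s$ positive, $\det g_s=1$ and $g_0=1$. Put $v=\dot g_0$. After conjugation by $g_s$ the metric is fixed, and
$$\dot\theta=\theta+[v,\theta],\qquad \dot A=\partial_Av-\bar\partial_Av.$$
Differentiating $\sum\bigl(F_A(e_\alpha,\bar e_\alpha)+[\theta_\alpha,\theta_\alpha^*]\bigr)=0$ gives (9) for $v$. So $v=u$, and $\dot E=2\operatorname{Re}(\theta+[u,\theta],\theta)=2G$.

(c) We may assume that $\rho$ is irreducible. Let $\lambda_1\ge\dots\ge\lambda_r$ be the eigenvalues of $u$. Put $\sigma_k=\lambda_1+\dots+\lambda_k$ and $a_k=\max\sigma_k$, so that $a_0=a_r=0$.

Fix $0<k<r$. Where $\lambda_k>\lambda_{k+1}$, the projection $\Pi$ onto the first $k$ eigenvectors is smooth, and $d\sigma_k=\operatorname{tr}(\Pi\,d_Au)$. Differentiating $[\Pi,u]=0$ gives, in an eigenbasis,
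$$(d_Au)_{ij}=(\lambda_i-\lambda_j)(d_A\Pi)_{ij}\qquad(i\le k<j).$$
With $\Delta=-d^*d$, equation (9) therefore yields
$$\Delta\sigma_k=2\sum_{i\le k<j}\Bigl((\lambda_i-\lambda_j)|(d_A\Pi)_{ij}|^2+(\lambda_i-\lambda_j+1)|\theta_{ij}|^2+(\lambda_i-\lambda_j-1)|\theta_{ji}|^2\Bigr).$$

Suppose that $\lambda_k-\lambda_{k+1}>1$ at every maximum point of $\sigma_k$. By the strong maximum principle the set of maximum points is open, so it is the whole fibre. The formula then gives $d_A\Pi=0$ and $[\Psi,\Pi]=0$. This contradicts irreducibility.

So at some maximum point of $\sigma_k$,
$$2a_k-a_{k-1}-a_{k+1}\le2\sigma_k-\sigma_{k-1}-\sigma_{k+1}=\lambda_k-\lambda_{k+1}\le1.$$
The sequence $a_k-k(r-k)/2$ is thus convex and vanishes at both ends. Hence it is nonpositive. In particular $\lambda_1=\sigma_1$ and $-\lambda_r=\sigma_{r-1}$ are at most $(r-1)/2$.

(d) The number $-W$ is the minimum, attained at $u$, of
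$$J(v)=2\int\sum\operatorname{tr}\bigl(v[\Psi(e_\alpha),\Psi(\bar e_\alpha)]\bigr)\,\omega_n+\tfrac12\|[v,\Psi]\|^2+\tfrac12\|d_Av\|^2.$$
Let $Z$ be $H+\bar H$ or $i(H-\bar H)$. Identify nearby fibres by the flow of $Z$, and identify the Hermitian bundles by $d_A$-parallel transport. Then
$$\dot\Psi=d_A(\Psi(Z)),\qquad \dot A=\iota_ZF_A=-[\Psi(Z),\Psi].$$
Since $\Psi(Z)$ is $w+w^*$ or $i(w-w^*)$, Lemma 5(c) bounds both in $L^2$ by $C\sqrt E$. The variations of the fibre metric and complex structure are bounded by $C$.

As $u$ is critical, we may differentiate $J$ with $v=u$ held fixed. Put $q=|d_Au|+|[u,\Psi]|$. By (8) and (10), $\|q\|\le C\sqrt W$.

In the first term of $J$, use $\operatorname{tr}(u[x,y])=\operatorname{tr}(x[y,u])=\operatorname{tr}(y[u,x])$ to pair $u$ with an undifferentiated $\Psi$. The derivative of that term is then bounded by $C\int(|\Psi|+|\dot\Psi|)q$. The derivatives of the other two terms are bounded by
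$$C\int\bigl(q^2+|u|(|\dot\Psi|+|\dot A|)q\bigr).$$
Part (c), Cauchy–Schwarz and $W\le E$ finish the proof. ∎

## 6. Proof of Theorem 2

We use an Ahlfors-type maximum principle, maximizing over both the point and the representation. Fix $0<\delta<1/2$ and put
$$\Lambda(y)=y+\log\cosh(\delta y),\qquad\text{so that}\quad|\Lambda'-1|\le\delta,\quad0\le\Lambda''\le\delta^2.$$
For $t\in\mathbb D$ and semisimple $\rho$ of rank $r$ with $E_\rho>0$, define
$$\Phi(t,\rho)=(1-|t|^2)\,|Q|\,e^{-\Lambda(\log E)}=\frac{(1-|t|^2)\,|Q|}{E\cosh(\delta\log E)}.$$
We will prove
$$(1-\delta^2)\,(\sup\Phi)^2\le1+C\sqrt\delta,\tag{11}$$
with $C$ independent of $\delta$. We may assume that $\sup\Phi>0$.

**Step 1: the supremum is attained.** Since $|Q|\le CE$, the supremum is finite. For the same reason, along a maximizing sequence $(t_j,\rho_j)$ the points $t_j$ stay in a compact subset of $\mathbb D$ and $|\log E|$ stays bounded.

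The Eells–Sampson Bochner inequality $\Delta|df|^2\ge-C|df|^2$ [ES] then bounds the gradients of the corresponding harmonic maps uniformly. Conjugate so that these maps send a base point of $\widetilde M$ to a fixed point of $Y_r$. By elliptic regularity, a subsequence converges smoothly on compact sets. The representations subconverge too, because $GL_r(\mathbb C)$ acts properly on $Y_r$.

The limit map is equivariant and harmonic, so the limit representation is semisimple. Both $E$ and $Q=-(\mu\theta,\theta^*)$ pass to the limit.

Let $(t_0,\rho)$ be a maximum point. There $Q\ne0$. Put $\kappa=\Lambda'(\log E)$ and $x=|Q|/E\le C$, both evaluated at this point.

**Step 2: scaling.** Differentiate $\log\Phi(t_0,e^s\cdot\rho)$ at $s=0$. Lemma 6(b) gives $2-2\kappa G/E=0$. Since $G\le E$, we obtain
$$G=E/\kappa,\qquad1\le\kappa\le1+\delta,\qquad W\le\delta E.\tag{12}$$
By Lemma 6(d),
$$|\partial_tW|\le C\sqrt\delta\,E\quad\text{at }t_0.\tag{13}$$

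**Step 3: rotation.** The equation $\partial_{\bar t}\log\Phi=0$ at $t_0$ reads
$$-\frac{t_0}{1-|t_0|^2}+\frac{\bar P}{2\bar Q}+\frac{L}{2Q}-\kappa\frac{\bar Q}{E}=0.$$
By Lemma 5(d), $(t_0,i\cdot\rho)$ is also a maximum point. Its equation has the same first two terms, while the last two change sign. Subtracting and using (12), we find
$$L=2\kappa|Q|^2/E=2|Q|^2/G\quad\text{at }t_0.\tag{14}$$
So equality holds in Lemma 6(a) at the maximum.

**Step 4: the second derivative.** Keep $\rho$ fixed. Near $t_0$, the smooth function $L-2|Q|^2/G$ is nonnegative, and it vanishes at $t_0$. So its differential vanishes there, and $L/Q$ agrees with $2\bar Q/G$ to first order.

Using $\partial_{\bar t}Q=\partial_t\bar Q=L$ and $\partial_tG=Q-\partial_tW$, we get at $t_0$
$$\partial_t\partial_{\bar t}\log|Q|=\operatorname{Re}\partial_t\frac LQ=\operatorname{Re}\partial_t\frac{2\bar Q}{G}=\frac{2L}{G}-\frac{2|Q|^2}{G^2}+\frac{2\operatorname{Re}(\bar Q\,\partial_tW)}{G^2}.$$
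By (12)–(14), this is at least $2\kappa^2x^2-C\sqrt\delta$. Also, by (14),
$$\partial_t\partial_{\bar t}\,\Lambda(\log E)=\kappa\Bigl(\frac LE-x^2\Bigr)+\Lambda''x^2\le(2\kappa^2-\kappa+\delta^2)x^2.$$
Since $t_0$ is a maximum point,
$$0\ge\partial_t\partial_{\bar t}\log\Phi\ge(\kappa-\delta^2)x^2-C\sqrt\delta-\frac1{(1-|t_0|^2)^2}.$$
As $\kappa\ge1$ and $\sup\Phi\le(1-|t_0|^2)x$, this proves (11).

**Step 5: conclusion.** Fix any $(t,\rho)$ with $E_\rho>0$, and let $\delta\to0$ in (11). This gives $(1-|t|^2)|Q|\le E$. The case $E_\rho\equiv0$ is trivial. Letting $R\uparrow1$ in the rescaling of §2 proves the inequality for every family over $\mathbb D$.

Thus $|d\log E_\rho|\le2|dt|/(1-|t|^2)$ on every holomorphic disc in $S$, unless $E_\rho\equiv0$. Integrating along chains of discs gives the Kobayashi estimate. ∎

**Proof of Corollary 3.** (i) Assume that $E_\rho>0$. By (5), applied over the closed disc of radius $1/2$, we have $E_\rho(t)\le CE_\rho(0)$ for $|t|\le1/2$. The minimum principle for the positive superharmonic function $1/E_\rho$ on $1/2<|t|<1$ gives
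$$\frac1{E_\rho(t)}\ge\frac{\log(1/|t|)}{CE_\rho(0)\log2}\ge\frac{1-|t|}{CE_\rho(0)\log 2}.$$

(ii) We have $E_{\rho\circ T^k}(z)=E_\rho(z\pm k)$, with the sign depending on the convention for $T$. The Kobayashi distance $d$ from $z$ to $z\pm k$ satisfies $e^{2d}\le2\cosh2d=2+k^2/(\operatorname{Im}z)^2$. Apply Theorem 2. ∎
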